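\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Coind}{\operatorname{N}_e^G}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\DE}{\mathcal{DE}}
\newcommand{\WD}{\mathcal{WD}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\un}{\underline{n}}

\title{Realizing Transfer Systems as Operads of Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

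\begin{abstract}
In this paper, we give a short proof of Szczesny's theorem that every transfer system of a finite group is realized by a suboperad of the coinduction of any non-trivial intersection operad. Our suboperad consists of tuples of \emph{blocks}, elements that are equal to or disjoint from each of their translates, subject to one condition on stabilizers. As an application, we recover Szczesny's second theorem, and with it a self-contained proof that every transfer system is realized by an $\Ninf$-operad.
\end{abstract}

\maketitle

\section{Introduction}

A commutative multiplication on a space with an action of a finite group $G$ may come with norm maps, which multiply families indexed by orbits $H/K$. Blumberg--Hill \cite{BH15} introduced $\Ninf$-operads to parameterize such structures. The norms that one of these operads provides are recorded by its indexing system, or equivalently by its transfer system \cite{BBR21,Rub21b}.

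Blumberg--Hill conjectured that every transfer system arises in this way. This was proved by Guti\'errez--White \cite{GW18} using model structures on operads, by Bonventre--Pereira \cite{BP21} using genuine equivariant operads, and by Rubin \cite{Rub21a} using the fixed points of free operads. A more direct approach is to look for the desired operad inside the following one.

\begin{definition}
The \emph{coinduction} of a non-equivariant operad $P$ is the $G$-operad $\Coind P$ with levels $\Map(G,P(n))$, pointwise composition, and $G$-action $(gx)(k)=x(g^{-1}k)$.
\end{definition}

Bonventre \cite[Example B.2.1]{Bon17} found that this approach fails for the associative operad. Szczesny \cite{Szc25} showed that it succeeds for \emph{intersection operads}, such as the little cubes and linear isometries operads, whose operations are tuples of pairwise disjoint elements of a monoid. His results have since been used to realize compatible pairs of transfer systems \cite{CCM+25}. We give a new proof of his two main theorems.

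\begin{mainthm}\label{thm:A}
Let $P$ be a non-trivial intersection operad in sets or spaces, and let $\tau$ be a transfer system of $G$. There is a $G$-suboperad $Q^\tau P$ of $\Coind P$ that realizes $\tau$.
\end{mainthm}

Non-trivial means that $P(2)\neq\emptyset$. This hypothesis is necessary, and it is also made in \cite[Section 5]{Szc25}. For one choice of $P$, the same construction settles the conjecture of Blumberg--Hill.

\begin{mainthm}\label{thm:B}
There is an intersection $\Einf$-operad $\DE$, Szczesny's dyadic Barratt--Eccles operad, such that for every transfer system $\tau$, the operad $Q^\tau\DE$ is an $\Ninf$-operad that realizes $\tau$.
\end{mainthm}

The proof in \cite{Szc25} views an operation as a $G\times\un$ array and records its intersections in a graph. It makes these graphs into a poset-valued operad, cuts out a suboperad by a condition on complete subgraphs and maximal subgroups, and pulls this back along a lax morphism. We instead treat each column of the array as a single element of a monoid with $G$-action, and we keep only those columns that are equal to or disjoint from each of their translates. For such elements, the stabilizer of a product is the intersection of the stabilizers. This makes closure under composition a few lines long, and no auxiliary operad is needed. The remaining steps are equally direct, and each of the four axioms of a transfer system is used once.

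\subsection{Organization of the paper}
Section~\ref{sec:background} recalls the definitions and motivates the construction. Section~\ref{sec:blocks} introduces blocks. We prove Theorem~\ref{thm:A} in Section~\ref{sec:realizing} and Theorem~\ref{thm:B} in Section~\ref{sec:model}. Our operad is contained in the one constructed in \cite{Szc25}, and Appendix~\ref{app} obtains both theorems for that operad as well. The main text does not depend on the appendix.

\subsection{Acknowledgements}
Intersection monoids and operads are due to Szczesny \cite{Szc25}. So are the fixed points built in Lemma~\ref{lem:exist}, the monoid and the contraction in Section~\ref{sec:model}, and the plan of splitting a transfer of a composite into an inner and an outer transfer. Our block condition strengthens his condition of strict columns, and its name is borrowed from the theory of permutation groups. What is new here is Definition~\ref{def:Q} and the argument by stabilizers that it allows. No result of \cite{Szc25} is assumed.

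\subsection{Notation and Conventions}
The group $G$ is finite with identity $e$. Actions are on the left, and $G_u$ is the stabilizer of $u$. We put $\un=\{1,\dots,n\}$ and write $\gamma$ for operadic composition. Spaces, including products and subspaces, are taken in the category of compactly generated weak Hausdorff spaces. Sets are regarded as discrete spaces.

\section{Background and Motivation}\label{sec:background}

\subsection{Transfer Systems and Fixed Points}

\begin{definition}
A \emph{transfer system} $\tau$ is a relation $\to$ on the subgroups of $G$ that refines inclusion and is reflexive, transitive, invariant under conjugation, and closed under restriction. The last condition means that $K\to H$ and $L\leq H$ imply $L\cap K\to L$.
\end{definition}

Let $H\leq G$, and let $T$ be an $H$-set with underlying set $\un$. The graph of its action homomorphism $H\to\Sigma_n$ is a subgroup $\Gamma_T\leq G\times\Sigma_n$. The subgroups of this form are exactly those meeting $\Sigma_n$ trivially, so no other subgroup has fixed points in a $\Sigma$-free $G$-operad. We call $T$ \emph{$\tau$-admissible} if $H_i\to H$ for every $i\in T$.

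\begin{definition}
A $G$-operad $O$ \emph{realizes} $\tau$ if it is $\Sigma$-free and, for all $H$ and $T$ as above, $O(n)^{\Gamma_T}$ is non-empty if and only if $T$ is $\tau$-admissible.
\end{definition}

This includes the conditions required in \cite{Szc25}, which are the cases where $T$ is an orbit or a trivial two-point set.

An \emph{$\Ninf$-operad} \cite[Definition 3.7]{BH15} is a $\Sigma$-free $G$-operad $O$ in spaces such that $O(0)$ is $G$-contractible and each $O(n)$ is universal for a family of subgroups of $G\times\Sigma_n$ containing every $H\times\{1\}$. Universal means that the fixed points are contractible for members of the family and empty for all other subgroups. When $G$ is trivial, this is an $\Einf$-operad.

\subsection{Symmetries of Composites}
The operations whose own symmetries are admissible need not form a suboperad.

\begin{example}
Let $G=\{e,\sigma\}$, and let $a,b,c,d$ be disjoint little cubes. Writing a function on $G$ as its pair of values, consider the operation $\big((a,b),(b,a),(c,d)\big)$ of the coinduced little cubes operad. Its stabilizer in $G\times\Sigma_3$ is trivial. Composing with the nullary operation deletes the last entry, and the result is fixed by $(\sigma,(1\,2))$.
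\end{example}

Composition can therefore create symmetries. As Szczesny observed, it cannot create intersections. We will accordingly impose admissibility on every subgroup that keeps an entry overlapping the tuple, whether or not the subgroup permutes the entries.

\section{Intersection Monoids and Blocks}\label{sec:blocks}

\begin{definition}[{\cite[Section 3]{Szc25}}]
An \emph{intersection monoid} is a topological monoid $M$ with a reflexive, symmetric relation $\wedge$ such that, for all $u,u',v,v'\in M$,
\begin{enumerate}
\item[(I1)] $uu'\wedge vv'$ implies $u\wedge v$, and
\item[(I2)] $uv\wedge uv'$ implies $v\wedge v'$.
\end{enumerate}
Elements $u,v$ \emph{intersect} if $u\wedge v$, and are \emph{disjoint} otherwise. The monoid is \emph{non-trivial} if it contains two disjoint elements.

The \emph{intersection operad} of $M$ is the operad $P$ in which $P(n)\subseteq M^n$ is the space of pairwise disjoint $n$-tuples. The unit is $(1)$, and $\Sigma_n$ permutes the entries. If $x=(x_i)_i$ and $y_i=(y_{ia})_a$, then
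\[
\gamma(x;y_1,\dots,y_n)=(x_iy_{ia})_{(i,a)},
\]
with the pairs $(i,a)$ in lexicographic order. These entries are pairwise disjoint by (I1) and (I2).
\end{definition}

Disjoint elements are distinct, so intersection operads are $\Sigma$-free.

Fix an intersection monoid $M$ with operad $P$. Give $\tM=\Map(G,M)$ the pointwise product, and declare $u\wedge v$ if $u(k)\wedge v(k)$ for some $k\in G$. This is again an intersection monoid. The action $(gu)(k)=u(g^{-1}k)$ preserves products and the relation $\wedge$. By definition, $\Coind P$ is the intersection operad of $\tM$, with $G$ acting on all entries at once. In particular it is $\Sigma$-free. For an $H$-set $T$ on $\un$, a tuple $x\in\tM^n$ is fixed by $\Gamma_T$ exactly when
\begin{equation}\label{eq:fixed}
hx_i=x_{hi}\qquad\text{for all }h\in H\text{ and }i\in T.
\end{equation}

\begin{definition}
An element $u\in\tM$ is a \emph{block} if $gu\wedge u$ implies $gu=u$, for every $g\in G$.
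\end{definition}

\begin{lemma}\label{lem:blocks}
If $u$ and $v$ are blocks, then $uv$ is a block and $G_{uv}=G_u\cap G_v$.
\end{lemma}

\begin{proof}
Suppose that $(gu)(gv)\wedge uv$. By (I1) we have $gu\wedge u$, so $gu=u$. Now (I2) gives $gv\wedge v$, so $gv=v$. Thus $g(uv)\wedge uv$ implies $g\in G_u\cap G_v\subseteq G_{uv}$. Both claims follow, since $\wedge$ is reflexive.
\end{proof}

\section{Realizing Transfer Systems}\label{sec:realizing}

Fix a transfer system $\tau$, written $\to$.

\begin{definition}\label{def:Q}
The \emph{overlap set} of $x\in\Coind P(n)$ at $i\in\un$ is
\[
S_i(x)=\{g\in G\mid gx_i\wedge x_j\text{ for some }j\in\un\}.
\]
Let $Q^\tau P(n)\subseteq\Coind P(n)$ be the subspace of those $x$ such that, for every $i$,
\begin{enumerate}
\item[(Q1)] $x_i$ is a block, and
\item[(Q2)] $H\cap G_{x_i}\to H$ for every subgroup $H$ contained in $S_i(x)$.
\end{enumerate}
\end{definition}

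\begin{lemma}\label{lem:operad}
The spaces $Q^\tau P(n)$ form a $G$-suboperad of $\Coind P$.
\end{lemma}

\begin{proof}
The unit of $\tM$ is fixed by $G$, so the operadic unit satisfies (Q1), and it satisfies (Q2) because $\to$ is reflexive. Both conditions are invariant under permuting entries. Acting by $g\in G$ takes blocks to blocks and conjugates stabilizers and overlap sets, so it preserves both conditions because $\to$ is invariant under conjugation.

Let $z=\gamma(x;y_1,\dots,y_n)$, where $x$ and the $y_i$ lie in $Q^\tau P$. Each entry $z_{ia}=x_iy_{ia}$ is a block by Lemma~\ref{lem:blocks}. Let $H$ be a subgroup contained in $S_{ia}(z)$. For each $h\in H$ there is then a pair $(j,b)$ with
\[
(hx_i)(hy_{ia})\wedge x_jy_{jb}.
\]
By (I1), $hx_i\wedge x_j$. Hence $H\subseteq S_i(x)$, and the subgroup $L=H\cap G_{x_i}$ satisfies $L\to H$.

If $h\in L$, then $hx_i=x_i$. This forces $j=i$, since the entries of $x$ are disjoint, and (I2) gives $hy_{ia}\wedge y_{ib}$. Hence $L\subseteq S_a(y_i)$. Using Lemma~\ref{lem:blocks} and (Q2) for $y_i$, we get
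\[
H\cap G_{z_{ia}}=L\cap G_{y_{ia}}\to L\to H.
\]
Since $\to$ is transitive, $z$ satisfies (Q2).
\end{proof}

To produce fixed points, we use tuples with as few intersections as \eqref{eq:fixed} permits.

\begin{definition}
Let $T$ be an $H$-set on $\un$. A tuple $x\in\tM^n$ is \emph{$T$-separated} if it is fixed by $\Gamma_T$ and $gx_i\wedge x_j$ holds only when $g\in H$ and $j=gi$.
\end{definition}

\begin{lemma}\label{lem:exist}
If $M$ is non-trivial, then $T$-separated tuples exist for every $T$.
\end{lemma}

\begin{proof}
Choose disjoint elements $p,q\in M$. The elements $p,qp,q^2p,\dots$ are pairwise disjoint. Indeed, if $q^rp\wedge q^sp$ with $r<s$, then $p\wedge q^{s-r}p$ by (I2), and so $p\wedge q$ by (I1).

Let $H$ act diagonally on $G\times T$, and assign pairwise disjoint elements $m_{[k,i]}\in M$ to the orbits $[k,i]$. Put $x_i(k)=m_{[k,i]}$. The equality $[h^{-1}k,i]=[k,hi]$ gives \eqref{eq:fixed}. If $gx_i\wedge x_j$, then $[g^{-1}k,i]=[k,j]$ for some $k$, which says that $g\in H$ and $j=gi$.
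\end{proof}

\begin{lemma}\label{lem:separated}
If $T$ is $\tau$-admissible, then every $T$-separated tuple lies in $Q^\tau P(n)^{\Gamma_T}$.
\end{lemma}

\begin{proof}
Let $x$ be $T$-separated. Taking $g=e$ shows that its entries are pairwise disjoint. Taking $j=i$ and using \eqref{eq:fixed} shows that $x_i$ is a block with stabilizer $H_i$. Any subgroup $L\subseteq S_i(x)$ is contained in $H$, and restricting $H_i\to H$ to $L$ gives $L\cap G_{x_i}\to L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:operad}, $Q^\tau P$ is a $G$-suboperad of the $\Sigma$-free operad $\Coind P$. If $T$ is $\tau$-admissible, then $Q^\tau P(n)^{\Gamma_T}$ is non-empty by Lemmas~\ref{lem:exist} and~\ref{lem:separated}.

Conversely, let $x\in Q^\tau P(n)^{\Gamma_T}$ and $i\in T$. By \eqref{eq:fixed} we have $H\subseteq S_i(x)$. We also have $H\cap G_{x_i}=H_i$, because the entries of $x$ are distinct. So (Q2) gives $H_i\to H$, and $T$ is $\tau$-admissible.
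\end{proof}

\begin{remark}
Like the construction of \cite{Szc25}, ours is functorial. A continuous homomorphism of intersection monoids that preserves disjointness takes each block to a block with the same stabilizer, and it can only shrink overlap sets.
\end{remark}

\section{A Model for \texorpdfstring{$\Ninf$}{N-infinity}-operads}\label{sec:model}

\subsection{Signed Words}
Let $\WD$ be the James construction \cite{Jam55} on the interval $[-1,1]$ based at $0$. It is the quotient of $\coprod_{r\geq0}[-1,1]^r$ that identifies a word with the word obtained by deleting its zeros. Concatenation makes it a monoid. For $\lambda\in[0,1]$, put
\[
\rho_\lambda(t_1,\dots,t_r)=(\lambda t_1,\dots,\lambda t_r).
\]
Concatenation and the map $(w,\lambda)\mapsto\rho_\lambda(w)$ are continuous, because finite products of quotient maps are quotient maps in our category of spaces. The map $\rho_1$ is the identity, and $\rho_0$ is constant at the empty word.

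Every element of $\WD$ is represented by a unique word without zeros. Declare two such words disjoint if they have letters of opposite sign in some common position. Disjointness survives appending arbitrary words on the right, and it survives prefixing the same word to both. Hence $\WD$ is an intersection monoid. It is non-trivial, since the one-letter words $(-1)$ and $(1)$ are disjoint. For $\lambda>0$ the map $\rho_\lambda$ changes no signs, so it preserves disjointness.

This is the fat dyadic intervals monoid of \cite[Section 6]{Szc25}, with its two weighted letters written as $-t$ and $t$. Its intersection operad is the \emph{dyadic Barratt--Eccles operad} $\DE$.

\subsection{Contracting the Fixed Points}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, the operad $Q^\tau\DE$ realizes $\tau$. Its level zero is a point, and trivial $H$-sets are $\tau$-admissible. To see that it is an $\Ninf$-operad, it remains to contract $Q^\tau\DE(n)^{\Gamma_T}$ for each $\tau$-admissible $T$.

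Choose a $T$-separated tuple $u$ by Lemma~\ref{lem:exist}. Apply $\rho_\lambda$ pointwise to functions $G\to\WD$, which commutes with the action of $G$. For $x\in\Coind\DE(n)^{\Gamma_T}$, define
\begin{equation}\label{eq:homotopy}
\Phi_\lambda(x)_i=\rho_\lambda(u_i)\,\rho_{1-\lambda}(x_i).
\end{equation}
This is continuous in $(x,\lambda)$ and satisfies \eqref{eq:fixed}. Moreover, $\Phi_0(x)=x$ and $\Phi_1(x)=u$.

Let $\lambda>0$. If $g\Phi_\lambda(x)_i\wedge\Phi_\lambda(x)_j$, then $\rho_\lambda(gu_i)\wedge\rho_\lambda(u_j)$ by (I1), and so $gu_i\wedge u_j$. Therefore $\Phi_\lambda(x)$ is $T$-separated, and it lies in $Q^\tau\DE(n)^{\Gamma_T}$ by Lemma~\ref{lem:separated}. Thus $\Phi$ restricts to a contraction of $Q^\tau\DE(n)^{\Gamma_T}$.

Finally, when $G$ is trivial, (Q1) and (Q2) always hold and $Q^\tau\DE=\DE$. This case of the argument shows that $\DE$ is an $\Einf$-operad.
\end{proof}

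\appendix
\section{Comparison with Szczesny's Operad}\label{app}

We restate the construction of \cite[Sections 3--5]{Szc25} in our notation. An operation $x\in\Coind P(n)$ has \emph{strict columns} if, for each $i$, any two values of $x_i\colon G\to M$ are equal or disjoint. A \emph{witness} for $(K,H)$ in $x$ consists of an element $g\in G$ and a function $\alpha\colon H\to\un$ such that
\begin{enumerate}
\item the elements $x_{\alpha(h)}(hg)$, for $h\in H$, pairwise intersect, and
\item $K$ is maximal among the subgroups contained in $\alpha^{-1}(\alpha(e))$.
\end{enumerate}
Szczesny's $\tau$-incomplete coinduction, which we denote by $R^\tau P$, consists of the operations with strict columns in which only pairs with $K\to H$ have witnesses.

\begin{theorem}
We have $Q^\tau P\subseteq R^\tau P$, and Theorems~\ref{thm:A} and~\ref{thm:B} hold with $R^\tau$ in place of $Q^\tau$.
\end{theorem}

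\begin{proof}
\emph{The inclusion.} Let $x\in Q^\tau P(n)$. If $x_i(k)\wedge x_i(l)$, then $kl^{-1}x_i$ intersects $x_i$ at $k$. The two functions are then equal, so $x_i(l)=x_i(k)$ and the columns are strict. Let $(g,\alpha)$ be a witness for $(K,H)$, and put $i=\alpha(e)$. Evaluating at $hg$ shows that $hx_i\wedge x_{\alpha(h)}$ for all $h\in H$. Hence $H\subseteq S_i(x)$. Since the entries are disjoint blocks, we also get $\alpha^{-1}(i)=H\cap G_{x_i}$. This subgroup must be $K$, so $K\to H$ by (Q2).

\emph{The operad structure.} The unit lies in $Q^\tau P$. The actions of $\Sigma_n$ and $G$ preserve strict columns, and they respectively relabel and conjugate witnesses. For composition we follow the argument of \cite[Section 4]{Szc25}, without the graphs. Let $z=\gamma(x;y_1,\dots,y_n)$ with $x$ and the $y_i$ in $R^\tau P$. Its columns are strict by (I1) and (I2), as in Lemma~\ref{lem:blocks}. Let $(g,\alpha)$ be a witness for $(K,H)$ in $z$, and write $\alpha(h)=(\beta(h),\delta(h))$ and $i=\beta(e)$. Enlarge $K$ to a subgroup $L$ that is maximal among those contained in $\beta^{-1}(i)$. By (I1), $(g,\beta)$ is a witness for $(L,H)$ in $x$. The elements $x_i(hg)$ with $h\in L$ pairwise intersect, so they coincide. By (I2), $(g,\delta|_L)$ is then a witness for $(K,L)$ in $y_i$. Thus $K\to L\to H$.

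\emph{The fixed points.} If $x\in R^\tau P(n)^{\Gamma_T}$, then $x_{hi}(h)=x_i(e)$ by \eqref{eq:fixed}. So $(e,\,h\mapsto hi)$ is a witness for $(H_i,H)$, and $T$ is $\tau$-admissible. Conversely, if $T$ is $\tau$-admissible, then $R^\tau P(n)^{\Gamma_T}$ contains the non-empty space $Q^\tau P(n)^{\Gamma_T}$. When $P=\DE$, the homotopy \eqref{eq:homotopy} starts at the identity and lies in this smaller space for $\lambda>0$. It therefore contracts $R^\tau\DE(n)^{\Gamma_T}$ as well.
\end{proof}

\end{document}
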